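\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\p}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\nm}[1]{\lVert#1\rVert}
\newcommand{\jp}[1]{\langle#1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\begin{document}
\title[Resolvent estimates with optimal radial weights]
{Resolvent estimates with optimal radial weights for dispersive equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove uniform resolvent estimates and time-global smoothing estimates
for homogeneous Fourier multipliers of real principal type in the whole
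range of exponents. Ellipticity is not assumed, and the symbol need only
be measurable away from its characteristic cone. For smooth elliptic
symbols whose level set has nonvanishing Gaussian curvature, we show that
a radial weight is admissible if and only if its X-ray transform is
bounded. We also show that this criterion is false without the curvature
condition.
\end{abstract}
\maketitle

\section{Introduction}

We study uniform resolvent estimates for homogeneous Fourier multipliers,
and the smoothing estimates for dispersive equations which they imply.
We look for the exact conditions on the exponents, on the symbol and on
the radial weight.

Throughout, $n\ge2$ and $m>0$. We write $D_x=-i\p/\p x$,
$\jp{x}=(1+|x|^2)^{1/2}$ and $B_r=\{|x|<r\}$. The unitary Fourier transform
of $f$ is $\hat f$, and its inverse Fourier transform is $\check f$. The
norms of $L^2(\R^n)$ and $L^2(\R^{1+n})$ are $\nm{\cdot}$ and
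$\nm{\cdot}_{t,x}$. Let $p(\xi)$ be a real-valued Borel function on
$\R^n\setminus\{0\}$, positively homogeneous of degree $m$, and let $p'$
be its gradient where this exists. The solution of
\begin{equation}
D_tu-p(D_x)u=f(t,x)\quad\text{in }\R^{1+n},\qquad u(0,x)=\phi(x)
\end{equation}
is $u=e^{itp(D_x)}\phi+iGf$, where
$Gf(t)=\int_0^te^{i(t-s)p(D_x)}f(s)\,ds$.

By a \emph{weight} we mean a Borel function $w:(0,\infty)\to(0,\infty)$
such that $1/w$ is bounded on bounded intervals. We identify $w$ with
$w(|x|)$. The lower bound is only a convenience, since
$\varepsilon\jp{r}^{-2}$ can be added to any $w\ge0$. Set
\begin{equation}\label{eq:X}
\nm{w}_X=\sup_{\mu\ge0}\int_\R w\bigl(\sqrt{\mu^2+t^2}\bigr)dt
=\sup_{\mu\ge0}\,2\int_\mu^\infty\frac{w(r)\,r}{\sqrt{r^2-\mu^2}}\,dr .
\end{equation}
This is the supremum of the X-ray transform of $w$. It equals
$2\int_0^\infty w\,dr$ if $w$ is nonincreasing. We consider three types
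of estimates, labelled as in \cite{chihara2}, for
$\phi\in\mathscr S(\R^n)$ and $f\in C_0^\infty(\R^{1+n})$.
\begin{description}
\item[TYPE-I]
\begin{align}
\nm{w^{1/2}|D_x|^{(m-1)/2}e^{itp(D_x)}\phi}_{t,x}
&\le C\nm{w}_X^{1/2}\nm{\phi},\label{eq:I1}\\
\nm{w^{1/2}|D_x|^{m-1}Gf}_{t,x}
&\le C\nm{w}_X\nm{w^{-1/2}f}_{t,x}.\label{eq:I2}
\end{align}
\item[TYPE-II]
\begin{align}
\nm{\jp{x}^{-m/2}\jp{D_x}^{(m-1)/2}e^{itp(D_x)}\phi}_{t,x}
&\le C\nm{\phi},\label{eq:II1}\\
\nm{\jp{x}^{-m/2}\jp{D_x}^{m-1}Gf}_{t,x}
&\le C\nm{\jp{x}^{m/2}f}_{t,x}.\label{eq:II2}
\end{align}
\item[TYPE-III]
\begin{align}
\nm{|x|^{-\beta}|D_x|^{m/2-\beta}e^{itp(D_x)}\phi}_{t,x}
&\le C\nm{\phi},\label{eq:III1}\\
\nm{|x|^{-\beta}|D_x|^{m-\beta-\gamma}Gf}_{t,x}
&\le C\nm{|x|^{\gamma}f}_{t,x}.\label{eq:III2}
\end{align}
\end{description}

For $p(\xi)=|\xi|^2$, TYPE-II and TYPE-III go back to Kato and Yajima
\cite{ky}. Suppose now that $p$ is smooth and of real principal type, that
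is, $p'(\xi)\ne0$ for $\xi\ne0$. Chihara \cite{chihara1} proved TYPE-I for
$w=\jp{r}^{-2\delta}$, $\delta>1/2$ and $m>1$, and Ruzhansky and Sugimoto
\cite{rs1,rs2} extended this to $m>0$. In \cite{chihara2} Chihara proved
TYPE-II for $1<m<n$ when $p$ is positive, and stressed that the curvature
of the level sets plays no role. For nonelliptic symbols, Ruzhansky and
Sugimoto obtained \eqref{eq:II1} for $1<m<n-1$ and \eqref{eq:III1} for
$1/2<\beta<(n-1)/2$; see \cite{rs1} and \cite[Theorem~2.1]{rs3}. Both
ranges are empty if $n=2$. They reached $m<n$ and $\beta<n/2$ only in the
elliptic case. We know of no earlier proof of \eqref{eq:II2} or
\eqref{eq:III2} for general nonelliptic symbols.

The best weights in TYPE-I are known for the Laplacian. Barcel\'o, Ruiz
and Vega \cite{brv} characterized the admissible radial weights for the
Helmholtz equation by the condition $\nm{w}_X<\infty$; see also
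\cite{csv}, and \cite{brvw} for the Navier--Lam\'e operator. For a smooth
positive symbol, \eqref{eq:I1} amounts to the Mizohata--Takeuchi
inequality for the hypersurface $\{p=1\}$ with radial weights; see
\eqref{eq:plancherel}. For general weights this inequality is false
\cite{cairo}, even by a power \cite{cfkozz}. The radial case appears to
have been known only for spheres and hyperplanes; see the accounts in
\cite{ciw,hwz}. For uniformly convex plane curves, Hao, Wang and Zhang
\cite{hwz} recently treated characteristic functions of semialgebraic sets
of bounded complexity, such as a single annulus.

We have two goals. The first is to obtain all three types in the whole
range, without ellipticity and with minimal regularity. We assume the
following.
\begin{description}
\item[(P)] Each point of $\Sp$ has a neighborhood on which either $|p|$ is
bounded below by a positive constant, or $p$ is $C^1$, $p'\ne0$, and $p'$
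is Dini continuous.
\end{description}
Dini continuity means $|p'(\xi)-p'(\eta)|\le\mu(|\xi-\eta|)$ for a
nondecreasing $\mu$ with $\int_0^1\mu(t)\,dt/t<\infty$. Condition (P) holds
for every smooth symbol of real principal type, and for every Borel symbol
with $|p(\xi)|\ge c|\xi|^m$. The second goal is to decide whether
$\nm{w}_X<\infty$ is the right condition for symbols other than $|\xi|^2$.
Here the curvature does matter. Our results are as follows.

\begin{theorem}\label{th:main}
Assume {\rm(P)}.
\begin{description}
\item[TYPE-I] \eqref{eq:I1} and \eqref{eq:I2} hold for every nonincreasing
weight $w$, with $C$ independent of $w$.
\item[TYPE-II] \eqref{eq:II1} and \eqref{eq:II2} hold if $1<m<n$.
\item[TYPE-III] \eqref{eq:III1} and \eqref{eq:III2} hold if
$1/2<\beta,\gamma<n/2$.
\end{description}
\end{theorem}

\begin{theorem}\label{th:radial}
Consider symbols $p=a^m$, where $a\in C^\infty(\R^n\setminus\{0\})$ is
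positive and homogeneous of degree one. Set $\Sigma=\{a=1\}$.
\begin{itemize}
\item[(i)] If the Gaussian curvature of $\Sigma$ never vanishes, then
\eqref{eq:I1} and \eqref{eq:I2} hold for every weight $w$, with $C$
independent of $w$.
\item[(ii)] In every dimension $n\ge2$ there is an $a$ for which
\eqref{eq:I1} and \eqref{eq:I2} fail for
$w(r)=(1-r^2)_+^{-1/2}+\jp{r}^{-2}$, although $\nm{w}_X\le2\pi$.
\end{itemize}
\end{theorem}

Here $s_+^{-1/2}$ is understood to be $0$ for $s\le0$. The next statement
shows that the conditions in Theorems~\ref{th:main} and
\ref{th:radial}(i) are sharp. The necessity of $p'\ne0$ is due to Hoshiro
\cite{hoshiro} for polynomial symbols, and that of $\nm{w}_X<\infty$ comes
from the usual wave packet test.

\begin{proposition}\label{th:sharp}
Let $p\in C^1(\R^n\setminus\{0\})$.
\begin{itemize}
\item[(a)] If the left side of \eqref{eq:I1} is $O(\nm{\phi})$ for a weight
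$w$, then $p'(\xi)\ne0$ for $\xi\ne0$, and $\nm{w}_X<\infty$.
\item[(b)] \eqref{eq:II1} fails unless $1<m<n$, and \eqref{eq:III1} fails
unless $1/2<\beta<n/2$.
\item[(c)] Let $\mu$ be a concave modulus of continuity with
$\int_0^1\mu(t)\,dt/t=\infty$. There is a $p$ of real principal type, with
$p'$ locally of modulus $O(\mu)$, for which the resolvent estimate
\eqref{eq:R1} below fails for all $w=\jp{r}^{-2\delta}$, $\delta>1/2$.
\end{itemize}
\end{proposition}

The level set in Theorem~\ref{th:radial}(ii) is neither convex nor
real-analytic. We do not know whether the curvature condition in (i) can
be replaced by one of these properties.

The positive results are consequences of resolvent estimates.

\begin{theorem}\label{th:resolvent}
Assume {\rm(P)}. The following estimates hold uniformly in
$\zeta\in\mathbb C\setminus\R$ for $f,g\in C_0^\infty(\R^n)$.
\begin{description}
\item[TYPE-I] Suppose that $w$ is a nonincreasing weight, or that $p$ is as
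in Theorem~{\rm\ref{th:radial}(i)} and $w$ is any weight. Then
\begin{equation}\label{eq:R1}
|(|D_x|^{m-1}(\zeta-p(D_x))^{-1}f,g)|
\le C\nm{w}_X\nm{w^{-1/2}f}\nm{w^{-1/2}g}.
\end{equation}
\item[TYPE-II] Suppose $1<m<n$. Then
\begin{equation}\label{eq:R2}
|(\jp{D_x}^{m-1}(\zeta-p(D_x))^{-1}f,g)|
\le C\nm{\jp{x}^{m/2}f}\nm{\jp{x}^{m/2}g}.
\end{equation}
\item[TYPE-III] Suppose $1/2<\beta,\gamma<n/2$. Then
\begin{equation}\label{eq:R3}
|(|D_x|^{m-\beta-\gamma}(\zeta-p(D_x))^{-1}f,g)|
\le C\nm{|x|^{\gamma}f}\nm{|x|^{\beta}g}.
\end{equation}
\end{description}
\end{theorem}

Our starting point is an estimate of Agmon--H\"ormander type \cite{ah}, in
the scale-invariant form that Perthame and Vega \cite{pv} used for the
Helmholtz equation. Set
\[
\Lambda_M(f,g)=\int_{\R^n}M\hat f\,\overline{\hat g}\,d\xi,\qquad
M_\zeta(\xi)=\frac{|\xi|^{m-1}}{\zeta-p(\xi)}.
\]

\begin{lemma}\label{th:key}
Assume {\rm(P)}. Then $M=M_\zeta$ satisfies
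\begin{equation}\label{eq:key}
|\Lambda_M(f,g)|\le C\sqrt{rR}\,\nm{f}\nm{g}
\quad\text{for }f\in C_0^\infty(B_r),\ g\in C_0^\infty(B_R),
\end{equation}
uniformly in $r,R>0$ and $\zeta\in\mathbb C\setminus\R$.
\end{lemma}

We end the introduction by deriving Theorems~\ref{th:main} and
\ref{th:radial}(i) from Theorem~\ref{th:resolvent}, following Kato's
principle \cite{kato}. Each of \eqref{eq:R1}--\eqref{eq:R3} has the form
\[
|(b(D_x)(\zeta-p(D_x))^{-1}f,g)|\le A\nm{v_1f}\nm{v_2g},
\]
where $b\ge0$, $v_1^2$ and $v_2^2$ are locally integrable. Let
$f,g\in C_0^\infty(\R^{1+n})$, and let $Y$ be the characteristic function
of $\{t>0\}$. The Fourier transform in $t$ of $Ye^{-\varepsilon t}Gf$ is
$-i(\tau-i\varepsilon-p(D_x))^{-1}$ applied to that of
$Ye^{-\varepsilon t}f$. Plancherel's formula and the limit
$\varepsilon\downarrow0$ give
\[
|(b(D_x)Gf,Yg)_{t,x}|\le A\nm{v_1Yf}_{t,x}\nm{v_2Yg}_{t,x}.
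\]
The half-line $t<0$ is treated alike, and duality yields \eqref{eq:I2},
\eqref{eq:II2} and \eqref{eq:III2}. If $v_1=v_2$ and $g$ is supported in
$t>0$, then
\[
\Bigl\lVert\int_\R b(D_x)^{1/2}e^{-itp(D_x)}g(t)\,dt\Bigr\rVert^2
=2\re(b(D_x)Gg,g)_{t,x}\le2A\nm{v_1g}_{t,x}^2 .
\]
The two ends are invariant under time translations of $g$, so the support
condition can be dropped. This is the dual form of \eqref{eq:I1},
\eqref{eq:II1} and \eqref{eq:III1}. In particular \eqref{eq:I2} implies
\eqref{eq:I1}.

The paper is arranged as follows. Section~2 proves Lemma~\ref{th:key}.
Section~3 deduces Theorem~\ref{th:resolvent}, apart from the case of
general weights. Section~4 prepares an orthogonality estimate, with which
Section~5 settles that case. Section~6 proves Theorem~\ref{th:radial}(ii)
and Proposition~\ref{th:sharp}.

\section{Restriction estimates}

In this section we prove Lemma~\ref{th:key}. We restrict the Fourier
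transform to rays and lines rather than to level sets, which is why so
little regularity is needed.

\begin{lemma}\label{th:ray}
Let $f\in C_0^\infty(B_r)$. For $\omega\in\Sp$, set
$F_\omega(\rho)=\rho^{(n-1)/2}\hat f(\rho\omega)$ for $\rho>0$, and
$F_\omega(\rho)=0$ for $\rho\le0$. Then
\[
\int_{\Sp}\nm{\check F_\omega}_{L^1(\R)}^2\,d\omega
+\int_{\R^n}\frac{|\hat f(\xi)|^2}{|\xi|}\,d\xi\le Cr\nm{f}^2 .
\]
\end{lemma}

\begin{proof}
By scaling we may take $r=1$. The second term is controlled by
$\nm{\hat f}_{L^\infty}^2+\nm{f}^2$, since $n\ge2$. Plancherel's formula
gives $\int\nm{\check F_\omega}_{L^2}^2d\omega=\nm{f}^2$, which controls
the part $|s|\le2$ of $\int|\check F_\omega(s)|\,ds$. For $|s|>2$ we have
\[
\check F_\omega(s)=c_n\lim_{\varepsilon\downarrow0}
\int_{B_1}\bigl(\varepsilon-i(s-x\cdot\omega)\bigr)^{-(n+1)/2}f(x)\,dx .
\]
Thus $|\check F_\omega(s)|\le C|s|^{-(n+1)/2}\nm{f}$ there, and this is
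integrable.
\end{proof}

\begin{lemma}\label{th:elliptic}
Let $b$ be a bounded Borel function, homogeneous of degree zero. Then
$M=bp\,|\xi|^{-1}(\zeta-p)^{-1}$ satisfies \eqref{eq:key} with
$C=C(n,m)\sup|b|$. Condition {\rm(P)} is not needed.
\end{lemma}

\begin{proof}
We claim that for each $z\notin\R$ there are $e\in\{0,1\}$ and
$z_1\notin\R$ with
\begin{equation}\label{eq:pole}
\Bigl|\frac{m\rho^{m-1}}{z-\rho^m}-\frac{e}{z_1-\rho}\Bigr|
\le\frac{C(m)}{\rho}\qquad(\rho>0).
\end{equation}
If $|\arg z|\ge\min\{m,1\}/2$, then $|z-\rho^m|\ge c\rho^m$, and $e=0$
works. Otherwise take $e=1$ and $z_1=z^{1/m}$. By scaling we may assume
$|z|=1$. For $\rho\notin[1/2,2]$ both fractions are $O(1/\rho)$. For
$\rho\in[1/2,2]$ we have $|z_1^m-\rho^m|\ge c|z_1-\rho|$ and
$z_1^m-\rho^m=m\rho^{m-1}(z_1-\rho)+O(|z_1-\rho|^2)$. This proves
\eqref{eq:pole}.

If $p(\omega)=0$, then $M$ vanishes on the ray through $\omega$. Otherwise
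$M(\rho\omega)=b(\omega)\rho^{m-1}/(z-\rho^m)$ with $z=\zeta/p(\omega)$.
The Fourier transform of $(z_1-\rho)^{-1}$ is bounded by $\sqrt{2\pi}$.
Hence, with $G_\omega$ defined from $g$ as in Lemma~\ref{th:ray},
\[
\Bigl|\int_0^\infty M(\rho\omega)F_\omega\overline{G_\omega}\,d\rho\Bigr|
\le C\sup|b|\Bigl(\nm{\check F_\omega}_{L^1}\nm{\check G_\omega}_{L^1}
+\int_0^\infty|F_\omega G_\omega|\frac{d\rho}{\rho}\Bigr).
\]
Integrate in $\omega$ and apply the Schwarz inequality and
Lemma~\ref{th:ray}.
\end{proof}

Near the characteristic cone we use the reduction to one dimension
familiar from \cite{kpv,chihara1,rs2}.

\begin{lemma}\label{th:cone}
Suppose that $\omega_0\in\Sp$, $p(\omega_0)=0$, $p'(\omega_0)\ne0$, and
that $p'$ is Dini continuous near $\omega_0$. Let
$\chi\in C^\infty(\R^n\setminus\{0\})$ be homogeneous of degree zero and
supported in a sufficiently small conic neighborhood of $\omega_0$. Then
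$\chi M_\zeta$ satisfies \eqref{eq:key} uniformly in $\zeta$.
\end{lemma}

\begin{proof}
Euler's identity gives $p'(\omega_0)\perp\omega_0$. We may therefore assume
that $\omega_0=e_n$ and that $p'(\omega_0)$ is a positive multiple of
$e_1$. Write $\xi=(\xi_1,\xi')$ and $\theta=\xi'/|\xi'|$. Choose
$\varepsilon$ so small that $q(t)=p(t,\theta)$ satisfies $q'\ge c>0$, and
$q'$ has the Dini modulus $\mu$, for $|t|\le\varepsilon$ and
$|(0,\theta)-e_n|\le\varepsilon$. Let $\chi$ be supported in the interior
of the corresponding cone. The substitution $\xi_1=|\xi'|t$ gives
\[
K(x_1,\xi'):=\int e^{ix_1\xi_1}\chi M_\zeta\,d\xi_1
=\int_{-\varepsilon}^{\varepsilon}e^{ix_1|\xi'|t}\frac{b(t)}{z-q(t)}\,dt,
\qquad z=\frac{\zeta}{|\xi'|^{m}},
\]
where $b(t)=\chi(t,\theta)\jp{t}^{m-1}$ stays in a bounded subset of
$C_0^\infty(\R)$.

Let $t_0$ minimize $|\re z-q(t)|$ on $[-\varepsilon,\varepsilon]$, and set
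$l(t)=q(t_0)+q'(t_0)(t-t_0)$. Either $\re z=q(t_0)$, or $t_0$ is an
endpoint and $\re z$ lies beyond $q(t_0)$. In both cases $|z-q(t)|$ and
$|z-l(t)|$ are at least $c|t-t_0|$ on the interval. Hence
\[
\Bigl|\frac1{z-q(t)}-\frac1{z-l(t)}\Bigr|
\le\frac{\mu(|t-t_0|)}{c^2|t-t_0|},
\]
which has a bounded integral. The Fourier transform of $b/(z-l)$ is bounded
by $C\nm{\hat b}_{L^1}$. Thus $K$ is uniformly bounded. By Plancherel's
formula in $x'$,
\[
|\Lambda_{\chi M_\zeta}(f,g)|
\le C\int\nm{f(x_1,\cdot)}_{L^2}dx_1\int\nm{g(x_1,\cdot)}_{L^2}dx_1
\le C\sqrt{rR}\,\nm{f}\nm{g}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{th:key}]
Let $Z$ be the compact set of points of $\Sp$ near which $|p|$ is not
bounded below. By (P), Lemma~\ref{th:cone} applies at each of them. Choose
finitely many cutoffs $\chi_j$ as in that lemma whose sum is one near $Z$.
On the support of $\chi_0=1-\sum_j\chi_j$ we have $|p|\ge c|\xi|^m$. So
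Lemma~\ref{th:elliptic}, with $b=\chi_0|\xi|^m/p$, applies to
$\chi_0M_\zeta$.
\end{proof}

\section{Smoothing and low frequency estimates}

In this section we prove \eqref{eq:R1} for nonincreasing weights, then
\eqref{eq:R3}, and then \eqref{eq:R2}. The following standard fact will
also be used in Section~5.

\begin{lemma}\label{th:mult}
Let $\rho>0$. Suppose that $|\p^\alpha b|\le C_\alpha\rho^{|\alpha|}$ on
$\R^d$ for all $\alpha$, and that
$0<V(y)\le C_0V(y')\jp{(y-y')/\rho}^{N_0}$. Then $b(D_y)$ is bounded on
$L^2(V\,dy)$, with a bound depending only on $d$, $C_\alpha$, $C_0$ and
$N_0$.
\end{lemma}

\begin{proof}
We may take $\rho=1$. By the formulas of Plancherel and Leibniz,
$b(D_y)$ is bounded on $L^2(\jp{y-z}^{2N}dy)$ uniformly in $z$, for every
integer $N\ge0$. Hence
$\nm{1_Qb(D_y)1_{Q'}}\le C_N\jp{\operatorname{dist}(Q,Q')}^{-N}$ for unit
cubes $Q,Q'$. Schur's test completes the proof.
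\end{proof}

Fix a radially nonincreasing $\chi\in C_0^\infty(B_2)$ equal to one on
$B_1$. Set $f_j=(\chi(2^{-j}x)-\chi(2^{1-j}x))f$, which is supported in
$2^{j-1}\le|x|<2^{j+1}$.

\begin{proof}[Proof of \eqref{eq:R1} for nonincreasing $w$]
Decompose $f$ and $g$ into these pieces. By Lemma~\ref{th:key}, the
remainders $\chi(2^Jx)f$ and $\chi(2^Jx)g$ contribute nothing as
$J\to\infty$, and
\[
|\Lambda_{M_\zeta}(f,g)|\le C\sum_j2^{j/2}\nm{f_j}\sum_k2^{k/2}\nm{g_k}.
\]
Since $w$ is nonincreasing,
\[
\Bigl(\sum_j2^{j/2}\nm{f_j}\Bigr)^2
\le\sum_j2^jw(2^{j-1})\sum_j\frac{\nm{f_j}^2}{w(2^{j-1})}
\le C\nm{w}_X\nm{w^{-1/2}f}^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:R3}]
Let $f\in C_0^\infty(B_r)$ and $\sigma=\gamma-1/2\in(0,(n-1)/2)$. Split the
kernel $c|x|^{\sigma-n}$ of $|D_x|^{-\sigma}$ into $\sum_{l\ge0}k_l$, the
partial sums being $c|x|^{\sigma-n}\chi(x/2^lr)$. Then
$k_l*f\in C_0^\infty(B_{2^{l+2}r})$, and Young's inequality gives
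\[
\nm{k_0*f}\le Cr^\sigma\nm{f},\qquad
\nm{k_l*f}\le\nm{k_l}\nm{f}_{L^1}\le C2^{l(\sigma-n/2)}r^\sigma\nm{f}
\quad(l\ge1).
\]
As $\gamma<n/2$, we get
$\sum_l(2^lr)^{1/2}\nm{k_l*f}\le Cr^\gamma\nm{f}$. Treat
$g\in C_0^\infty(B_R)$ in the same way with $\sigma=\beta-1/2$.

The multipliers of the partial sums converge pointwise to $|\xi|^{-\sigma}$
and are bounded by $C|\xi|^{-\sigma}$. Also $|\xi|^{m-\beta-\gamma}$ is
locally integrable. So Lemma~\ref{th:key} and dominated convergence show
that $M=|\xi|^{m-\beta-\gamma}(\zeta-p)^{-1}$ satisfies
\[
|\Lambda_M(f,g)|\le Cr^\gamma R^\beta\nm{f}\nm{g}.
\]
Now $M$ depends only on $\beta+\gamma$, so we may replace $(\beta,\gamma)$
by $(\beta\pm\varepsilon,\gamma\mp\varepsilon)$ for small $\varepsilon>0$.
For general $f$ and $g$ this gives
\[
|\Lambda_M(f_j,g_k)|\le
C2^{-\varepsilon|j-k|}\,2^{j\gamma}\nm{f_j}\,2^{k\beta}\nm{g_k}.
\]
The remainders at the origin again tend to zero, and summation in $j,k$
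proves \eqref{eq:R3}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:R2}]
As in \cite{chihara2}, write $\jp{\xi}^{m-1}=b_1+|\xi|^{m-1}b_2$ with
$b_1=\chi(\xi)\jp{\xi}^{m-1}$. Apply \eqref{eq:R3} with $\beta=\gamma=m/2$
to $b_1(D_x)f$, and \eqref{eq:R1} with $w=\jp{r}^{-m}$ to $b_2(D_x)f$. Both
extend to Schwartz functions by continuity. By Lemma~\ref{th:mult},
$b_1(D_x)$ and $b_2(D_x)$ are bounded on $L^2(\jp{x}^mdx)$.
\end{proof}

\section{Orthogonality estimates}

In this section and the next, $w$ is a weight with $\nm{w}_X=1$. Set
$\nm{f}_w=\nm{w^{-1/2}f}$. Let $W(s)=w(\sqrt s)$ for $s>0$, and $W(s)=0$
otherwise. By \eqref{eq:X}, for all $\sigma\in\R$ and $L>0$,
\begin{equation}\label{eq:W}
\int_\sigma^\infty\frac{W(s)}{\sqrt{s-\sigma}}\,ds\le1,\qquad
\int_\sigma^{\sigma+L}W(s)\,ds\le\sqrt L .
\end{equation}
Write $\xi=(\xi',\xi_n)$. We fix real functions
$\chi\in C_0^\infty(\R^{n-1})$ and $\varphi\in C^\infty(\R^{n-1})$ such
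that the Hessian of $\varphi$ is everywhere definite and
$|\varphi'|\le1/10$ on $\supp\chi$. We also fix a small $\kappa_0>0$
depending on them. Constants implied by $\lesssim$ and $\approx$ are
independent of $w$ and of all scales and indices. The letter $N$ denotes an
arbitrarily large number.

Let $R^{-1/3}\le\kappa\le\kappa_0$. Set
$S_R=\{2^{-8}R\le|x|\le2^8R\}$, and define $w_R$ and $W_R$ by
$w_R(x)=1_{S_R}(x)w(|x|)=W_R(|x|^2)$. Put
\[
h_L(s)=\frac{L}{(L+|s|)^2},\qquad v_\kappa(x)=(W_R*h_{R/\kappa})(|x|^2).
\]
Thus $v_\kappa$ is $w_R$ averaged over radial distances $1/\kappa$. Tile
$\R^{n-1}$ by cubes $Q$ of side $\kappa$, and keep those for which $3Q$
meets $\supp\chi$. Set
\[
\mathcal N_Q=\{\xi'\in3Q,\ |\xi_n-\varphi(\xi')|\le2\kappa^2\},\qquad
\mathcal N(\kappa)=\bigcup_Q\mathcal N_Q .
\]

The next lemma is the only place where curvature is used. The critical
scale $R^{-1/3}$ is familiar from the restriction of waves to curved
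hypersurfaces \cite{tataru,galkowski}.

\begin{lemma}\label{th:orth}
If $u_Q\in L^2(\R^n)$ and $\supp\hat u_Q\subset\mathcal N_Q$, then
\[
\int\Bigl|\sum_Qu_Q\Bigr|^2w_R\,dx\lesssim\sum_Q\int|u_Q|^2v_\kappa\,dx .
\]
\end{lemma}

\begin{proof}
Take $\psi\in C_0^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\psi(\cdot-j)=1$.
Take a standard partition of unity $\{\chi_\omega\}$ on $\Sp$ at scale
$\kappa$, indexed by a maximal $\kappa$-separated set. Let $K_0$ and
$K_{j\omega}$ be the convolution kernels of the multipliers
\[
\sum_{j\le1}\psi\Bigl(\frac{|\xi|}\kappa-j\Bigr),\qquad
\psi\Bigl(\frac{|\xi|}\kappa-j\Bigr)\chi_\omega\Bigl(\frac\xi{|\xi|}\Bigr)
\quad(2\le j\le C/\kappa).
\]
Their sum is one on $\mathcal N(\kappa)-\mathcal N(\kappa)$. Hence
\begin{equation}\label{eq:expand}
\int\Bigl|\sum_Qu_Q\Bigr|^2w_R\,dx
=\sum_K\sum_{Q,Q'}\int u_Q\overline{u_{Q'}}\,(K*w_R)\,dx,
\end{equation}
where $K$ runs over all these kernels. A term vanishes unless the support
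of $\hat K$ meets $\mathcal N_{Q'}-\mathcal N_Q$.

\smallskip\noindent{\bf Step 1.}
For $K_0$, each cube interacts with $O(1)$ cubes. We claim that for
$K_{j\omega}$, once $\omega$ and one of the cubes are given, there are
$O(1)$ choices of $j$ and of the other cube. By symmetry, let $Q$ be given,
with center $\xi_Q'$. Suppose that $\xi\in\mathcal N_Q$ and
$\xi+tu\in\mathcal N_{Q'}$, where $\kappa\le t\lesssim1$, $|u|=1$ and
$|u-\omega|\lesssim\kappa$. Then
\[
F(t,\xi',u):=\int_0^1u'\cdot\varphi'(\xi'+stu')\,ds-u_n
=O(\kappa^2/t)=O(\kappa).
\]
Since $F$ is smooth, $F(t,\xi_Q',\omega)=O(\kappa)$. For small $\kappa_0$
this forces $|\omega'|\gtrsim1$. The Hessian of $\varphi$ is definite, so
$|\p_tF(t,\xi_Q',\omega)|\gtrsim1$ for bounded $t$. Thus $t$ lies in an
interval of length $O(\kappa)$ determined by $Q$ and $\omega$. This proves
the claim.

In view of \eqref{eq:expand} and
$2|u_Qu_{Q'}|\le|u_Q|^2+|u_{Q'}|^2$, it remains to show that
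\begin{equation}\label{eq:pointwise}
|K_0*w_R|+\sum_\omega\max_j|K_{j\omega}*w_R|\lesssim v_\kappa .
\end{equation}

\noindent{\bf Step 2.}
Let $\Phi(x)=\kappa^n\jp{\kappa x}^{-n-4}$, and let $d\sigma_r$ be the
surface measure on $|x|=r\approx R$. Then
\[
R^{-1}\Phi*d\sigma_r(x)\lesssim\frac\kappa R\jp{\kappa(|x|-r)}^{-4}
\lesssim h_{R/\kappa}(|x|^2-r^2).
\]
Integration against $W_R(r^2)\,d(r^2)$ gives
$\Phi*w_R\lesssim v_\kappa$. This settles $K_0$.

Fix $j$, and rotate so that $\omega=e_1$. Write $x=(x_1,x^\perp)$. The
multiplier of $K_{j\omega}$ is supported in a box of dimensions
$O(\kappa)\times O(j\kappa^2)^{n-1}$, on which $\xi_1\approx j\kappa$ and
$|\xi^\perp|\lesssim j\kappa^2$. It satisfies
\[
|\p_{\xi_1}^k\p_{\xi^\perp}^\alpha\hat K|\le
C_{k\alpha}\,\kappa^{-k}(j\kappa^2)^{-|\alpha|}.
\]
Let $\mathcal K$ be the class of kernels with this support and such bounds.
For $K\in\mathcal K$ we have
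\[
|K(z)|\lesssim\Psi(z):=\kappa(j\kappa^2)^{n-1}\lambda(z)^{-N},\qquad
\lambda(z)=1+\kappa|z_1|+j\kappa^2|z^\perp| .
\]
Since $j\kappa^2\lesssim\kappa$, we have $\Psi\lesssim\Psi*\Phi$. Therefore
$|K*w_R|\lesssim\Psi*v_\kappa$. For $|x|\lesssim R$, the inequality
$\kappa^{-3}\le R$ gives
\[
\frac{v_\kappa(x-z)}{v_\kappa(x)}
\le\Bigl(1+\frac\kappa R\bigl||x-z|^2-|x|^2\bigr|\Bigr)^2
\lesssim\lambda(z)^4\jp{x^\perp/R\kappa}^2 .
\]
Consequently
\begin{equation}\label{eq:crude}
|K*w_R(x)|\lesssim\jp{x^\perp/R\kappa}^2v_\kappa(x)
\qquad(K\in\mathcal K,\ |x|\lesssim R).
\end{equation}

\noindent{\bf Step 3.}
We now use rotation invariance to gain decay in $x^\perp$. Write
$K=\p_1K_1$, so that $K_1\in(j\kappa)^{-1}\mathcal K$. For $l\ge2$, the
vector field $\Omega=x_l\p_1-x_1\p_l$ commutes with convolution by the
radial function $w_R$. Hence
\[
x_l\,(K*w_R)=x_1\,(\p_lK_1*w_R)+(\Omega K_1)*w_R .
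\]
On the Fourier side $\Omega$ becomes
$\pm(\xi_l\p_{\xi_1}-\xi_1\p_{\xi_l})$. So
$\p_lK_1\in\kappa\mathcal K$ and
$\Omega K_1\in(1+j^{-1}\kappa^{-2})\mathcal K\subset R\kappa\mathcal K$.
That is,
\[
\frac{x_l}{R\kappa}(K*w_R)=\frac{x_1}R(K'*w_R)+K''*w_R,\qquad
K',K''\in\mathcal K .
\]
Iterating this and using \eqref{eq:crude}, we obtain
\[
|K_{j\omega}*w_R(x)|\lesssim\jp{x^\perp/R\kappa}^{-N}v_\kappa(x)
\qquad(|x|\lesssim R).
\]
Here $|x^\perp|$ is the distance from $x$ to the line $\R\omega$. If
$2^{-9}R\le|x|\le2^9R$, the sum of the factors
$\jp{x^\perp/R\kappa}^{-N}$ over $\omega$ is bounded, and
\eqref{eq:pointwise} follows.

Every other $x$ is at distance $\gtrsim R+|x|$ from $S_R$, while the widths
of $\Psi$ are at most $R^{2/3}$. For such $x$,
\[
|K_{j\omega}*w_R(x)|\lesssim(R+|x|)^{-N}\nm{W_R}_{L^1},\qquad
v_\kappa(x)\gtrsim(R+|x|)^{-4}\nm{W_R}_{L^1}.
\]
There are $O(R^n)$ directions $\omega$, so \eqref{eq:pointwise} holds here
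too.
\end{proof}

By \eqref{eq:W} we have $v_\kappa\lesssim(\kappa/R)^{1/2}$. Hence
Lemma~\ref{th:orth} gives $\int|u|^2w_R\lesssim(\kappa/R)^{1/2}\nm{u}^2$
whenever $\supp\hat u\subset\mathcal N(\kappa)$. By duality,
\begin{equation}\label{eq:slab}
\int_{\mathcal N(\kappa)}|\hat f|^2d\xi\lesssim(\kappa/R)^{1/2}\nm{f}_w^2
\qquad\text{if }\supp f\subset S_R .
\end{equation}

At the critical scale we need a second average of $w_R$. It is nearly
constant over the distance by which a wave with frequencies in one cap
spreads, and yet its integrals in the direction of propagation are bounded.

\begin{lemma}\label{th:V}
Let $\kappa=R^{-1/3}\le\kappa_0$, and let $x=(y,t)\in\R^{n-1}\times\R$ be
any orthonormal coordinates. Set
\begin{gather*}
\rho(t)=\kappa^{-1}+\kappa|t|,\qquad
V(y,t)=(W_R*h_{R\rho(t)})(|y|^2+t^2),\\
\Theta(y,t)=\kappa^{n+1}(1+\kappa|y|+\kappa^2|t|)^{-n-11}.
\end{gather*}
Then, with $\lambda=1+|z|/\rho(t)+\kappa^2|s|$,
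\begin{gather}
\lambda^{-10}V(y,t)\lesssim V(y+z,t+s)\lesssim\lambda^{10}V(y,t),
\label{eq:V1}\\
\sup_y\int_\R V(y,t)\,dt\lesssim1,\label{eq:V2}\\
\Theta*v_\kappa\lesssim V.\label{eq:V3}
\end{gather}
\end{lemma}

\begin{proof}
Fix $s_0\in\supp W_R$. Set $\tilde x=(y+z,t+s)$, $\rho=\rho(t)$, $L=R\rho$
and $D=1+\bigl||x|^2-s_0\bigr|/L$. Then $|x|\lesssim R+\sqrt{LD}$. Hence
$\rho\lesssim R+\sqrt{R\rho D}$, so that $\rho\lesssim RD$. It follows that
$\rho^2+|y|\rho\lesssim LD$. Also $\kappa^{-4}+\kappa^{-2}|t|=L$. Therefore
\[
\bigl||\tilde x|^2-|x|^2\bigr|\lesssim LD\lambda^2,\qquad
\lambda^{-1}\le\rho(t+s)/\rho(t)\le\lambda .
\]
These give
$h_{R\rho(t+s)}(|\tilde x|^2-s_0)\gtrsim\lambda^{-5}h_L(|x|^2-s_0)$, and so
$V(\tilde x)\gtrsim\lambda^{-5}V(x)$. Exchanging $x$ and $\tilde x$
replaces $\lambda$ by at most $\lambda^2$. This proves \eqref{eq:V1}.

For $T,\sigma\in\R$ we have the elementary bounds
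\begin{align}
\int_\R h_{1+|u|}(u^2-\sigma)\,du
&\lesssim\sigma_+^{-1/2}+(1+|\sigma|)^{-1},\label{eq:E1}\\
\int_{T-1}^{T+1}h_1(u^2-\sigma)\,du
&\lesssim h_{1+|T|}(T^2-\sigma).\label{eq:E2}
\end{align}
In \eqref{eq:E1}, if $\sigma\ge1$, the substitution $u\mapsto u^2$ bounds
the part $\sigma/4\le u^2\le4\sigma$ by $C\sigma^{-1/2}$. In all other
cases the integrand is $\lesssim(1+|u|)(1+u^2+|\sigma|)^{-2}$. In
\eqref{eq:E2}, if $|T^2-\sigma|\ge4(1+|T|)$, the integrand is
$\lesssim|T^2-\sigma|^{-2}$. Otherwise the right side is
$\approx(1+|T|)^{-1}$, and the same substitution applies.

We use these with $T=\kappa^2t$ and $\sigma=\kappa^4(s_0-|y|^2)$. From
\eqref{eq:E1} we get
\[
\int V(y,t)\,dt\lesssim\int W(s_0)\Bigl\{(s_0-|y|^2)_+^{-1/2}
+\frac{\kappa^{-2}}{\kappa^{-4}+\bigl|s_0-|y|^2\bigr|}\Bigr\}ds_0 .
\]
The first term is bounded by the first inequality of \eqref{eq:W}. The
second is bounded by the second inequality, applied on dyadic intervals.
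This is \eqref{eq:V2}.

From \eqref{eq:E2}, the mean of $v_\kappa(y,t+s)$ over $|s|\le\kappa^{-2}$
is $\lesssim V(y,t)$. Taking this mean changes $\Theta$ only by a bounded
factor. Thus $\Theta*v_\kappa\lesssim\Theta*V$, and $\Theta*V\lesssim V$ by
\eqref{eq:V1}.
\end{proof}

\section{Resolvent estimates with general radial weights}

In this section we prove \eqref{eq:R1} for $p$ as in
Theorem~\ref{th:radial}(i). We may assume $\nm{w}_X=1$. Polar coordinates
centered at $x$ give $\int w(y)|x-y|^{1-n}dy\lesssim1$. So Schur's test for
the kernel of $|D_x|^{-1}$ yields
\begin{equation}\label{eq:kato}
\int|\xi|^{-1}|\hat f|^2d\xi\lesssim\nm{f}_w^2 .
\end{equation}
Multipliers which are $O(|\xi|^{-1})$ may therefore be ignored.

By Lemma~\ref{th:key}, $\Lambda_{M_\zeta}(f,g)$ is a bounded holomorphic
function on the upper half-plane. It suffices to estimate its boundary
values at $\zeta=\lambda+i0$, $\lambda\ne0$. The lower half-plane follows
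by conjugation. If $\lambda<0$, the multiplier is $O(|\xi|^{-1})$. If
$\lambda>0$, we rescale to $\lambda=1$. This replaces $w$ by
$\rho^{-1}w(\cdot/\rho)$ with $\rho=\lambda^{1/m}$, and leaves $\nm{w}_X$
unchanged.

Away from $\Sigma$, the multiplier $M_{1+i0}$ is $O(|\xi|^{-1})$. Near
$\Sigma$ we use a fine partition of unity by squares of smooth functions.
The second fundamental form of the compact connected hypersurface $\Sigma$
is definite. So on each piece, after a rotation,
$p-1=c(\xi)(\xi_n-\varphi(\xi'))$ with $c>0$ and $\varphi$ as in Section~4.
(To extend $\varphi$ to $\R^{n-1}$, cut off the remainder in its second
order Taylor expansion.) Freezing the smooth coefficient at
$\xi_n=\varphi(\xi')$ costs $O(|\xi|^{-1})$. We are left with
\[
\mathfrak m(\xi)=\frac{\chi(\xi')^2}{\xi_n-\varphi(\xi')-i0}.
\]
Up to a constant factor, $\mathfrak m(D_x)$ is the operator
\[
Tf(x)=\int_{y_n<x_n}k(x-y)f(y)\,dy,\qquad
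k(x)=\int e^{i(x'\cdot\xi'+x_n\varphi(\xi'))}\chi(\xi')^2d\xi' .
\]
We have to prove
\begin{equation}\label{eq:T}
|(Tf,g)|\lesssim\nm{f}_w\nm{g}_w
\end{equation}
for compactly supported $f,g\in L^2(\R^n)$.

\begin{lemma}\label{th:shell}
The estimate \eqref{eq:T} holds if $R\ge\kappa_0^{-3}$ and $f,g$ are
supported in $S_R$.
\end{lemma}

\begin{proof}
Let $\kappa=R^{-1/3}$. Take real bump functions $\chi_Q\in C_0^\infty(3Q)$
at scale $\kappa$ with $\sum\chi_Q^2=1$ on $\supp\chi$. Take a real
$\vartheta\in C_0^\infty(-2,2)$ equal to one on $[-1,1]$. Let $P_Q$ be the
operator with multiplier
$p_Q=\chi_Q(\xi')\vartheta((\xi_n-\varphi(\xi'))/\kappa^2)$. Then
\[
\Bigl|\mathfrak m\Bigl(1-\sum_Qp_Q^2\Bigr)\Bigr|\lesssim|\xi|^{-1}
+\sum_{\kappa'}\kappa'^{-2}1_{\mathcal N(\kappa')},
\]
where $\kappa'$ runs over the numbers $2^l\kappa\le\kappa_0$, $l\ge0$. This
part is controlled by \eqref{eq:kato} and \eqref{eq:slab}, because
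$\sum_{\kappa'}\kappa'^{-3/2}R^{-1/2}\lesssim1$. It remains to estimate
$\sum_Q\Lambda_{\mathfrak m}(P_Qf,P_Qg)$.

Fix $Q$, and let $\xi_Q=(\xi_Q',\varphi(\xi_Q'))$. Choose orthonormal
coordinates $x=(y,t)$ and $\xi=\xi_Q+(\eta,\eta_n)$ whose last axis is the
upward normal to the graph of $\varphi$ at $\xi_Q$. The graph becomes
$\eta_n=\varphi_Q(\eta)$, with $\varphi_Q(0)=0$ and $\varphi_Q'(0)=0$. Let
$V_Q$ and $\Theta_Q$ be the functions of Lemma~\ref{th:V} in these
coordinates. The multiplier $p_Q$ is a bump function adapted to a box
$|\eta|\lesssim\kappa$, $|\eta_n|\lesssim\kappa^2$. So the kernel of $P_Q$
is $O(\Theta_Q)$. On this box,
\[
\mathfrak m=\frac{b(\eta)}{\eta_n-\varphi_Q(\eta)-i0}+O(1)
\]
with $b$ smooth uniformly in $Q$. The terms $O(1)$ contribute at most
$C\sum_Q\nm{P_Qf}\nm{P_Qg}$, which is controlled by \eqref{eq:slab}.

Set $f_Q=e^{-ix\cdot\xi_Q}P_Qf$, and define $g_Q$ likewise. Let $b_2(\eta)$
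be a bump function at scale $\kappa$ equal to one on the box. Put
$b_1=bb_2$ and $U_i(t)=b_i(D_y)e^{-it\varphi_Q(D_y)}$. The main term is
\[
I_Q=i\iint_{t'<t}\bigl(U_1(t')f_Q(\cdot,t'),U_2(t)g_Q(\cdot,t)\bigr)_{L^2_y}
\,dt'\,dt .
\]
We put absolute values inside the integrals and drop the restriction
$t'<t$. The Schwarz inequality and \eqref{eq:V2} then give
\[
|I_Q|^2\lesssim\iint\frac{|U_1(t)f_Q(\cdot,t)|^2}{V_Q}\,dy\,dt\;
\iint\frac{|U_2(t)g_Q(\cdot,t)|^2}{V_Q}\,dy\,dt .
\]
Since $|\varphi_Q'|\lesssim\kappa$ on $\supp b_i$, and $|t|\le\rho(t)^2$,
we have $|\p^\alpha(b_ie^{-it\varphi_Q})|\lesssim\rho(t)^{|\alpha|}$. By
\eqref{eq:V1} and Lemma~\ref{th:mult}, $U_i(t)$ is bounded on
$L^2(V_Q(y,t)^{-1}dy)$ uniformly in $t$. Hence
\[
\sum_Q|I_Q|\lesssim J(f)^{1/2}J(g)^{1/2},\qquad
J(f)=\sum_Q\int\frac{|P_Qf|^2}{V_Q}\,dx .
\]

Finally we estimate $J(f)$. It is finite, since $P_Qf\in\mathscr S$ and
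$1/V_Q$ grows polynomially. Put $u_Q=P_Qf/V_Q$. The Schwarz inequality
gives $|P_Qu_Q|^2\lesssim\Theta_Q*|u_Q|^2$. By Lemma~\ref{th:orth} and
\eqref{eq:V3},
\begin{align*}
J(f)=\Bigl(f,\sum_QP_Qu_Q\Bigr)
&\lesssim\nm{f}_w\Bigl(\sum_Q\int|P_Qu_Q|^2v_\kappa\,dx\Bigr)^{1/2}\\
&\lesssim\nm{f}_w\Bigl(\sum_Q\int|u_Q|^2V_Q\,dx\Bigr)^{1/2}
=\nm{f}_wJ(f)^{1/2}.
\end{align*}
Thus $J(f)\lesssim\nm{f}_w^2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of \eqref{eq:T}]
Fix a ball $B$ centered at the origin. Let $A$ be the best constant in
\eqref{eq:T} for $f,g$ supported in $B$. It is finite, because $k$ is
bounded and
\begin{equation}\label{eq:L1}
\nm{f}_{L^1(B_r)}^2\le\nm{f}_w^2\int_{B_r}w\,dx\lesssim r^{n-1}\nm{f}_w^2 .
\end{equation}
Set $Eh(x)=\int e^{i(x'\cdot\xi'+x_n\varphi(\xi'))}\chi h\,d\xi'$. Then
$T+T^*=EE^*$. So $\nm{E^*F}_{L^2}^2\le2A\nm{F}_w^2$ for $F$ supported in
$B$.

We recall H\"ormander's theorem \cite{hormander}. Let $\Phi$ be real and
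smooth, with nondegenerate mixed Hessian on the support of
$b\in C_0^\infty(\R^d\times\R^d)$. Then the kernel $e^{ir\Phi}b$ defines an
operator of norm $O(r^{-d/2})$ on $L^2(\R^d)$. We apply this to
$\Phi=\omega'\cdot\xi'\pm(1-|\omega'|^2)^{1/2}\varphi(\xi')$. For
$|\omega'|^2\le1/2$ and $\xi'\in\supp\chi$, its mixed Hessian has
determinant at least $9/10$. Hence
\begin{equation}\label{eq:transversal}
\int_{|x|=r,\ |x'|\le|x_n|}|Eh|^2d\sigma\lesssim\nm{h}_{L^2}^2
\qquad(r\ge1).
\end{equation}

Fix $j_0$ with $2^{j_0}\ge\kappa_0^{-3}$. For $j\ge j_0$ let $f_j$ be the
restriction of $f$ to $2^j\le|x|<2^{j+1}$, and let $f_{j_0-1}$ be its
restriction to $|x|<2^{j_0}$. Decompose $g$ in the same way. By
Lemma~\ref{th:shell}, and by \eqref{eq:L1} for the lowest indices,
\[
\sum_{|j-l|\le6}|(Tf_l,g_j)|\lesssim\nm{f}_w\nm{g}_w .
\]

Next let $F_j=\sum_{l\le j-7}f_l$ and $R=2^j$. Suppose that $R\le|x|<2R$
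and $y\in\supp F_j$, so that $|y|\le R/64$. If $|x'|\ge|x_n|$, then
$|x'-y'+(x_n-y_n)\varphi'|\ge R/2$ on $\supp\chi$. Integration by parts
gives $k(x-y)=O(R^{-N})$. If $|x'|<|x_n|$, then $x_n-y_n$ has the sign of
$x_n$, so $TF_j(x)$ is either $EE^*F_j(x)$ or zero. By
\eqref{eq:transversal} and \eqref{eq:L1},
\[
\int_{R\le|x|<2R}|TF_j|^2w\,dx
\lesssim\Bigl(A\int_R^{2R}w(r)\,dr+R^{-1}\Bigr)\nm{f}_w^2 .
\]
Since $\int_0^\infty w\,dr\le1/2$, summation in $j$ gives
\[
\sum_j|(TF_j,g_j)|\lesssim(1+A)^{1/2}\nm{f}_w\nm{g}_w .
\]
The terms with $l\ge j+7$ are treated in the same way with $T^*$, which has
the same kernel restricted to $y_n>x_n$. Altogether
$A\lesssim1+(1+A)^{1/2}$. Hence $A\lesssim1$ uniformly in $B$. This
completes the proof of Theorem~\ref{th:resolvent}.
\end{proof}

\section{Counterexamples}

In this section we prove the negative results. The first uses a level set
which imitates, on small pieces, a function in $C^{1/2}\setminus H^{1/2}$.
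It was suggested by Montgomery-Smith's use of Brownian paths to disprove
endpoint Strichartz estimates \cite{ms}.

\begin{proof}[Proof of Theorem~\ref{th:radial}{\rm(ii)}]
The integral of $(1-|x|^2)_+^{-1/2}$ over any line meeting $B_1$ is $\pi$.
Hence $\nm{w}_X\le2\pi$. It suffices to disprove \eqref{eq:I1}.

\smallskip\noindent{\bf Step 1.}
For an interval $J$ with $|J|\le1$, a smooth real function $\varphi$ on
$\overline J$ and $\lambda,\mu>0$, set
\[
I(J,\varphi,\lambda,\mu)=\int_{\R^2}
\Bigl|\int_Je^{i(z_1s+z_2\varphi(s)+\lambda s)}ds\Bigr|^2
(\mu^2-|z|^2)_+^{-1/2}dz .
\]
The line integrals just mentioned determine the Fourier transform of the
last factor. They give
\begin{equation}\label{eq:sinc}
I=2\pi\iint_{J\times J}\frac{\sin\mu d}{d}\cos\lambda u\,ds\,ds',
\end{equation}
where $u=|s-s'|$ and $d^2=u^2+(\varphi(s)-\varphi(s'))^2$.

Let $\psi\in C_0^\infty(J)$ be real with $|\psi(s)-\psi(s')|\le u^{1/2}$.
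We claim that
\begin{equation}\label{eq:limit}
\liminf_{\lambda\to\infty}I(J,\lambda^{-1/2}\psi,\lambda,\lambda)
\ge\frac\pi4\iint_{J\times J}\frac{|\psi(s)-\psi(s')|^2}{u^2}\,ds\,ds'.
\end{equation}
Put $\theta=|\psi(s)-\psi(s')|^2/(2u)\in[0,1/2]$. With constants depending
on $\psi$, we have $\theta=O(u)$ and
$\lambda d=\lambda u+\theta+O(u/\lambda)$. Therefore
\[
\frac{\sin\lambda d}{d}\cos\lambda u
=\frac{\sin\theta}{2u}+\frac{\sin(2\lambda u+\theta)}{2u}
+O\Bigl(\min\Bigl\{1,\frac1{\lambda u}\Bigr\}\Bigr).
\]
The integral of the error tends to zero. The functions $(\cos\theta-1)/u$
and $(\sin\theta)/u$ are bounded. So by the Riemann--Lebesgue lemma, the
integral of the middle term has the same limit as that of
$\sin(2\lambda u)/(2u)$, namely $\pi|J|/2$. Since $\sin\theta\ge\theta/2$,
we obtain \eqref{eq:limit}.

\smallskip\noindent{\bf Step 2.}
The product of $\sum_{j\ge1}2^{-j}\cos(4^js)$ with a nonzero function in
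$C_0^\infty(0,1)$ is H\"older continuous of order $1/2$. It is not in
$H^{1/2}$, as its Fourier transform near the points $4^j$ shows. Take
disjoint open intervals $J_k\subset(0,1/10)$, $k\ge1$. Mollify this
function, use Fatou's lemma, and rescale by
$\psi\mapsto|J_k|^{1/2}\psi(\cdot/|J_k|)$ and a translation. We obtain
$\psi_k\in C_0^\infty(J_k)$ with
\[
|\psi_k(s)-\psi_k(s')|\le u^{1/2},\qquad
\iint_{J_k\times J_k}\frac{|\psi_k(s)-\psi_k(s')|^2}{u^2}\,ds\,ds'
\ge2k|J_k| .
\]
By \eqref{eq:limit}, we can choose $\lambda_k\ge1$ so large that
$\nm{\lambda_k^{-1/2}\psi_k}_{C^k}\le2^{-k}/10$ and that the smooth
function $\varphi=\sum_k\lambda_k^{-1/2}\psi_k$ satisfies
\begin{equation}\label{eq:large}
I(J_k,\varphi,\lambda_k,\lambda_k)\ge k|J_k| .
\end{equation}

Write $\xi=(\xi_1,\xi'',\xi_n)$, where $\xi''$ is absent if $n=2$. The
hypersurface $\xi_n=1+\varphi(\xi_1)$, $|\xi_1|,|\xi''|<1/5$, meets each
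ray from the origin at most once, and transversally. It is therefore the
unit level set of a smooth positive function of degree one on a cone.
Patching this function with $|\xi|$, we get an $a$ whose level set
$\Sigma$ contains the part where $|\xi_1|,|\xi''|\le1/10$.

\smallskip\noindent{\bf Step 3.}
Let $d\nu=d\sigma/|a'|$ on $\Sigma$, and
$\mathcal Eg(x)=\int_\Sigma e^{ix\cdot\omega}g\,d\nu$. Then
$d\xi=\rho^{n-1}d\rho\,d\nu$ for $\xi=\rho\omega$. Plancherel's formula in
$t$ gives
\begin{multline}\label{eq:plancherel}
\nm{w^{1/2}a(D_x)^{(m-1)/2}e^{itp(D_x)}\phi}_{t,x}^2\\
=c\int_0^\infty\rho^{n-1}\int_{\R^n}
|\mathcal E[\hat\phi(\rho\,\cdot)](x)|^2\rho^{-1}w(|x|/\rho)\,dx\,d\rho .
\end{multline}
Suppose that \eqref{eq:I1} holds. Since $a(\xi)\approx|\xi|$, the left side
is $O(\nm{\phi}^2)$. Take $\hat\phi(\rho\omega)=h(\rho)g(\omega)$, and let
$h$ concentrate at $\rho=\lambda$. This gives
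\[
\int_{\R^n}|\mathcal Eg|^2(\lambda^2-|x|^2)_+^{-1/2}dx
\le C\nm{g}_{L^2(\nu)}^2\qquad(\lambda>0),
\]
first for smooth $g$, and then for all $g\in L^2(\nu)$.

Choose $\lambda=\lambda_k$ and
$g\,d\nu=e^{i\lambda_k\xi_1}1_{J_k}(\xi_1)g_0(\xi'')\,d\xi_1d\xi''$, where
$g_0\ne0$ is fixed, smooth and supported in $|\xi''|<1/10$. Keeping only
$|x''|<1$, we find
\[
\int_{|x''|<1}|\check g_0(x'')|^2
I\Bigl(J_k,\varphi,\lambda_k,\sqrt{\lambda_k^2-|x''|^2}\Bigr)dx''
\le C|J_k| .
\]
By \eqref{eq:sinc}, $|\p I/\p\mu|\le2\pi|J_k|^2$. Hence
$I(J_k,\varphi,\lambda_k,\lambda_k)\le C|J_k|$ for all $k$; if $n=2$ this
is immediate. This contradicts \eqref{eq:large}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{th:sharp}]
(a) Let $\omega\in\Sp$ and $\hat\phi\in C_0^\infty$. Apply the estimate to
$e^{i\lambda x\cdot\omega}\phi$, put $t=\lambda^{1-m}s$, and let
$\lambda\to\infty$. Locally uniformly in $\eta$,
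\[
\lambda^{1-m}\bigl(p(\lambda\omega+\eta)-p(\lambda\omega)\bigr)
\to p'(\omega)\cdot\eta .
\]
So Fatou's lemma gives
$\iint w(|x|)\,|\phi(x+sp'(\omega))|^2dx\,ds\le C\nm{\phi}^2$. Hence
$p'(\omega)\ne0$, and the integrals of $w$ over almost all lines parallel
to $p'(\omega)$ are uniformly bounded. The last integral in \eqref{eq:X} is
lower semicontinuous in $\mu$, so $\nm{w}_X<\infty$.

(b) The proof of (a) uses only high frequencies. It therefore excludes
$m\le1$ in \eqref{eq:II1} and $\beta\le1/2$ in \eqref{eq:III1}, since
$\jp{r}^{-m}$ and $r^{-2\beta}$ are then not integrable at infinity. If
$\beta\ge n/2$, then $|x|^{-2\beta}$ is not locally integrable, and
\eqref{eq:III1} fails. Finally, apply \eqref{eq:II1} to
$\lambda^{n/2}\phi(\lambda x)$ and let $\lambda\downarrow0$. Fatou's lemma
gives \eqref{eq:III1} with $\beta=m/2$. This excludes $m\ge n$.

(c) Set $q(t)=t+\int_0^{\max\{t,0\}}\mu(s)\,ds$ and
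$p(\xi)=|\xi|^mq(\xi_1/|\xi|)$. This symbol is of real principal type and
has the stated regularity. Let
$0\ne\hat f\in C_0^\infty(\R^n\setminus\{0\})$ be radial. Then
\[
\re\Lambda_{M_{i\varepsilon}}(f,f)
=c\int_0^\infty\rho^{n-2}|\hat f(\rho e_1)|^2H(\varepsilon\rho^{-m})\,d\rho,
\]
where $c>0$ and
\[
H(\epsilon)=\int_0^1\Bigl\{\frac t{t^2+\epsilon^2}
-\frac{q(t)}{q(t)^2+\epsilon^2}\Bigr\}(1-t^2)^{(n-3)/2}dt .
\]
The part $t<\epsilon$ is bounded. For $t>\epsilon$ the expression in braces
is nonnegative. As $\epsilon\downarrow0$ it tends to $1/t-1/q(t)$, which is
at least $c\mu(t)/t$ by the concavity of $\mu$. Fatou's lemma gives
$H(\epsilon)\to\infty$. For $w=\jp{r}^{-2\delta}$, the estimate
\eqref{eq:R1} would extend to this Schwartz function $f$. Hence it fails.
\end{proof}

\end{document}
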